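\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On P\'olya's inequality for the buckling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every open set of finite measure in $\mathbb R^d$ each buckling eigenvalue is at least $63/64$ times the value predicted by Weyl's law. The square roots of the clamped plate eigenvalues satisfy the same bound with $49/50$. In dimensions two and three the buckling counting function exceeds the Weyl term by at most $0.43\%$ and $0.82\%$, and P\'olya's inequality holds without loss for the first $130$, respectively $750$, eigenvalues of every such set. We also disprove, in every dimension $d\geq2$, a conjecture of Buoso, Luzzini, Provenzano and Stubbe relating membrane, clamped plate and buckling eigenvalues.
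\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $d\geq 2$ and let $\Omega\subset\mathbb R^d$ be a non-empty open set of finite measure $|\Omega|$. We study the buckling problem
\begin{equation}\label{buckling}
\left\{\begin{array}{ll}
\Delta^2 v=-\sigma\Delta v, & \text{in\ }\Omega,\\
v=\partial_\nu v=0, & \text{on\ }\partial\Omega,
\end{array}\right.
\end{equation}
in its weak form. Its eigenvalues, repeated according to multiplicity, are
\[
\sigma_j=\min_{\substack{V\subset H^2_0(\Omega)\\ \dim V=j}}\ \max_{v\in V\setminus\{0\}}\frac{\int_\Omega|\Delta v|^2dx}{\int_\Omega|\nabla v|^2dx}.
\]
We write $\lambda_j$ for the eigenvalues of the Dirichlet Laplacian and $\Lambda_j$ for those of the clamped plate, that is, of $\Delta^2$ with form domain $H^2_0(\Omega)$. If $B_d$ is the volume of the unit ball, we set
\[
N(z):=\#\{j:\sigma_j<z\},\qquad W(z):=(2\pi)^{-d}B_d|\Omega|z^{\frac d2},\qquad C_d:=4\pi^2B_d^{-\frac2d}.
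\]

Buoso, Luzzini, Provenzano and Stubbe \cite{BLPS} proved Weyl's law $N(z)\sim W(z)$ assuming only that the domain has finite measure. They also proved the bound $\int_0^zN\leq\int_0^zW$, repairing an argument of Levine and Protter \cite{LP}. It is natural to ask whether the integration can be removed, namely whether $N(z)\leq W(z)$ for all $z>0$. Equivalently, one asks whether
\begin{equation}\label{polya}
\sigma_j\geq C_d\left(\frac{j}{|\Omega|}\right)^{\frac2d}
\end{equation}
for all $j$. This is P\'olya's inequality for problem \eqref{buckling}.

Since $\lambda_j\leq\Lambda_j^{1/2}\leq\sigma_j$, inequality \eqref{polya} holds whenever P\'olya's conjecture holds for the membrane. This covers tiling domains \cite{Polya}, certain products \cite{Laptev}, balls and planar annuli \cite{FLPS,FLPS2} and, by a recent theorem of Tang and Wang \cite{TW}, bounded simply connected planar domains. For arbitrary sets, the method of Berezin \cite{Berezin} and Li and Yau \cite{LY} gives P\'olya's inequality for $\lambda_j$ with an extra factor $d/(d+2)$, which Wang and Xie \cite{WX,WX2} have recently increased. Applied to the clamped plate \cite{LP,Laptev}, that method gives
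\begin{equation}\label{old}
\sigma_j\geq\Lambda_j^{\frac12}\geq\left(\frac{d}{d+4}\right)^{\frac12}C_d\left(\frac{j}{|\Omega|}\right)^{\frac2d}.
\end{equation}
The factor in \eqref{old} is about $0.58$ for $d=2$ and $0.65$ for $d=3$.

We do not prove \eqref{polya} in full. Our first result removes almost all of the loss in \eqref{old}, with no assumption on the shape, the topology or the regularity of $\Omega$.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb R^d$ be an open set of finite measure. Then, for all $j\geq1$,
\[
\sigma_j\geq\frac{63}{64}\,C_d\left(\frac{j}{|\Omega|}\right)^{\frac2d}\qquad\text{and}\qquad
\Lambda_j^{\frac12}\geq\frac{49}{50}\,C_d\left(\frac{j}{|\Omega|}\right)^{\frac2d}.
\]
\end{thm}

Both bounds improve on \eqref{old} for $d\leq97$. In the physical dimensions we reduce the loss further and gain a boundary term. To describe it, let
\[
m(z):=\sup_{|e|=1}\ \frac{\mathbb E_e\big|\Omega\setminus(\Omega+z^{-\frac12}h)\big|}{|\Omega|},
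\]
where $\mathbb E_e$ is the expectation over a standard Gaussian vector $h$ in the hyperplane $e^\perp$. Thus $m(z)$ is the mean fraction of $\Omega$ that leaves $\Omega$ under a translation of size $z^{-1/2}$.

\begin{thm}\label{low}
Let $d\in\{2,3\}$ and let $\Omega\subset\mathbb R^d$ be an open set of finite measure. Then, for all $z>0$,
\begin{equation}\label{twoterm}
N(z)\leq\big(K_d-0.195\,m(z)\big)\,W(z),\qquad K_2=1.0043,\quad K_3=1.0082.
\end{equation}
\end{thm}

For comparison, \eqref{old} gives $N\leq1.74\,W$ for $d=2$ and $N\leq1.89\,W$ for $d=3$. By \eqref{twoterm}, P\'olya's inequality $N(z)\leq W(z)$ holds as soon as $m(z)\geq0.0221$ in the plane, or $m(z)\geq0.0421$ in space. Rearrangement then gives a range of indices that does not depend on the set.

\begin{cor}\label{range}
For every open set of finite measure, \eqref{polya} holds for $j\leq130$ if $d=2$, and for $j\leq750$ if $d=3$.
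\end{cor}

The proofs do not pass through Riesz means. We treat $x_1$ as time and compare \eqref{buckling} with a system of ordinary differential equations. The eigenvalues of this system are counted by the phases of a unitary matrix, and the sum of the phases gives the Weyl term. The comparison requires replacing the nonlocal operator $|\partial_1|$ by a differential operator, which preserves supports. A fourth order problem allows this operator to have order two. The number $1/64$ is the square of the error in the classical best quadratic approximation $t^2+\frac18$ of $|t|$ on $[-1,1]$.

Counting by monotone eigenphases is the matrix Pr\"ufer method, see Atkinson \cite[Chapter 10]{Atkinson}. It is also the mechanism in \cite{TW}, where the unitary operator is a transport around the boundary curve. Treating the remaining variables as operator-valued coefficients is an idea of Laptev and Weidl \cite{LW}.

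Our last result concerns \cite[Conjecture 1.5]{BLPS}, according to which $\Lambda_j>\lambda_j\sigma_j$ for all $j$ on every bounded smooth domain. This inequality is proved in \cite{BLPS} for $d=1$. It fails in all other dimensions.

\begin{thm}\label{counter}
For every $d\geq2$ there exist a bounded connected open set in $\mathbb R^d$ with smooth boundary and an index $j$ such that $\Lambda_j<\lambda_j\sigma_j$.
\end{thm}

Section \ref{sec:2} contains a general bound for counting functions and the proof of Theorem \ref{main}. Theorem \ref{low} and Corollary \ref{range} are proved in Section \ref{sec:3}, and Theorem \ref{counter} in Section \ref{sec:4}.

\section{Upper bounds for the counting function}\label{sec:2}

In this section we reduce the estimate of $N(z)$ to a pointwise inequality between symbols. We write $x=(t,x')$ and $\xi=(\xi_1,\xi')$ with $x',\xi'\in\mathbb R^{d-1}$, and we set $D=-i\nabla$. Functions are complex valued and all Fourier transforms are unitary.

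\subsection{A one-dimensional estimate}

\begin{lem}\label{prufer}
Let $I=(a,b)$ be a bounded interval. Let $q$ be a bounded measurable function on $I$ with values in the Hermitian $n\times n$ matrices, with $q\geq\varepsilon>0$. Suppose that $Y$ is a subspace of $H^1_0(I;\mathbb C^n)$ such that
\[
\int_I\langle q^{-1}y',y'\rangle\,dt<\int_I\langle qy,y\rangle\,dt\qquad\text{for all }y\in Y\setminus\{0\}.
\]
Then $\dim Y\leq\frac1\pi\int_I\tr q\,dt$.
\end{lem}

\begin{proof}
Set $T=\int_I\tr q\,dt$ and consider the problem
\begin{equation}\label{SL}
-(q^{-1}y')'=\mu^2qy,\qquad y(a)=y(b)=0.
\end{equation}
By the min-max principle it has at least $\dim Y$ eigenvalues $\mu\in(0,1)$, counted with multiplicity.

Let $U_\mu(t)$ solve $U_\mu'=i\mu qU_\mu$ with $U_\mu(a)=\mathrm{Id}$. This matrix is analytic in $\mu$, and unitary for real $\mu$. If $y$ solves \eqref{SL} and $p=\mu^{-1}q^{-1}y'$, then $y'=\mu qp$ and $p'=-\mu qy$. Hence
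\[
p(t)\pm iy(t)=U_{\pm\mu}(t)\,p(a).
\]
In particular $p(a)$ determines $y$. Since $y(b)=0$, the vector $p(a)$ is fixed by the unitary matrix
\[
S(\mu):=U_{-\mu}(b)^{-1}U_\mu(b).
\]
The multiplicity of $\mu$ is therefore at most $\dim\ker(S(\mu)-\mathrm{Id})$.

Duhamel's formula gives $\partial_\mu U_\mu(b)=iU_\mu(b)M(\mu)$, where $M(\mu)=\int_IU_\mu^*qU_\mu\,dt$ is positive definite and has trace $T$. Consequently
\[
\partial_\mu S(\mu)=iM(-\mu)S(\mu)+iS(\mu)M(\mu).
\]
By analytic perturbation theory for normal matrices \cite[Chapter II]{Kato}, the eigenvalues of $S(\mu)$ can be written as $e^{i\theta_k(\mu)}$, $k=1,\dots,n$, with real analytic phases $\theta_k$ and an analytic orthonormal basis of eigenvectors $e_k(\mu)$. As $S(0)=\mathrm{Id}$, we may take $\theta_k(0)=0$. Then
\[
\partial_\mu\theta_k=\big\langle(M(\mu)+M(-\mu))e_k,e_k\big\rangle>0,\qquad\sum_{k=1}^n\theta_k(1)=2T.
\]
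Each $\theta_k$ meets $2\pi\mathbb Z$ at most $\theta_k(1)/(2\pi)$ times in $(0,1)$. Summing over $k$ gives $\dim Y\leq T/\pi$.
\end{proof}

\subsection{A criterion in terms of symbols}

For a real polynomial $b$ on $\mathbb R^d$, let $n(b)$ be the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which $\int b|\hat v|^2d\xi$ is negative definite. By the min-max principle and the density of $C_c^\infty(\Omega)$ in $H^2_0(\Omega)$,
\begin{equation}\label{index}
N(z)=n\big(|\xi|^4-z|\xi|^2\big),\qquad\#\{j:\Lambda_j<z^2\}=n\big(|\xi|^4-z^2\big).
\end{equation}

\begin{prop}\label{criterion}
Let $b,\ell$ be real polynomials on $\mathbb R^d$. Let $w,\psi$ be bounded non-negative measurable functions on $\mathbb R^{d-1}$, with $w$ compactly supported and $\sup\psi<1$. Assume that
\begin{equation}\label{symbol}
b(\xi)\geq\frac{\xi_1^2+\ell(\xi)^2}{1-\psi(\xi')}-2w(\xi')\ell(\xi)\qquad\text{for all }\xi\in\mathbb R^d.
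\end{equation}
Set $\Gamma(\eta')=\int w(\xi')\psi(\xi'+\eta')\,d\xi'$ and let $\chi_\Omega$ be the indicator function of $\Omega$. Then
\begin{equation}\label{count}
n(b)\leq\frac{2}{(2\pi)^d}\left(|\Omega|\int_{\mathbb R^{d-1}}w\,d\xi'-\int_{\mathbb R^d}\Gamma(\eta')\,|\hat\chi_\Omega(\eta)|^2d\eta\right).
\end{equation}
\end{prop}

\begin{proof}
Let $E\subset C_c^\infty(\Omega)$ be a finite dimensional space on which $\int b|\hat v|^2d\xi$ is negative definite. Choose a bounded open interval $I$ such that all functions in $E$ are supported in $I\times\mathbb R^{d-1}$.

We regard functions on $\mathbb R^d$ as functions of $t$ with values in $\mathcal H=L^2(\mathbb R^{d-1})$. Functions of $\xi'$ act on $\mathcal H$ as Fourier multipliers. Let $\chi_t=\chi_\Omega(t,\cdot)$ act by multiplication, and define the uniformly bounded operators
\[
C(t):=(1-\psi)^{\frac12}\,\chi_t\,w^{\frac12}.
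\]
To $v\in E$ we associate
\[
y=w^{\frac12}v,\qquad g=(1-\psi)^{-\frac12}\partial_tv,\qquad k=(1-\psi)^{-\frac12}\ell(D)v.
\]
Both $\partial_tv$ and $\ell(D)v$ are supported in $\Omega$, so they are unchanged by $\chi_t$. Therefore, for every $t$,
\[
y'=C^*g,\qquad\langle Cy,k\rangle=\langle wv,\ell(D)v\rangle.
\]
We now use $\|Cy\|^2\geq2\operatorname{Re}\langle Cy,k\rangle-\|k\|^2$, Plancherel's theorem and \eqref{symbol}. For $v\neq0$ they give
\begin{equation}\label{neg}
\int_I\big(\|g\|^2-\|Cy\|^2\big)dt\leq\int_{\mathbb R^d}\left(\frac{\xi_1^2+\ell^2}{1-\psi}-2w\ell\right)|\hat v|^2d\xi<0.
\end{equation}

Next we pass to finite dimensions. Along a sequence of finite rank orthogonal projections $P$ tending strongly to the identity of $\mathcal H$, dominated convergence gives $\int_I\|CPy\|^2dt\to\int_I\|Cy\|^2dt$. Since $E$ has finite dimension, we can fix $P$ so that
\begin{equation}\label{negP}
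\int_I\|g\|^2dt<\int_I\|CPy\|^2dt\qquad\text{for all }v\in E\setminus\{0\}.
\end{equation}
In particular the map $v\mapsto Py$ is injective on $E$.

Let $A(t)$ be the restriction of $C(t)$ to the range of $P$, and let $q=A^*A+\varepsilon$ with $\varepsilon>0$. We have $(Py)'=A^*g$ and $Aq^{-1}A^*\leq1$. Hence
\[
\langle q^{-1}(Py)',(Py)'\rangle\leq\|g\|^2,\qquad\langle qPy,Py\rangle\geq\|CPy\|^2.
\]
By \eqref{negP}, Lemma \ref{prufer} applies to $Y=\{Py:v\in E\}$. Letting $\varepsilon\to0$ we obtain
\[
\dim E\leq\frac1\pi\int_{\mathbb R}\|C(t)\|^2_{\rm HS}\,dt,
\]
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.

For almost every $t$ we have $\chi_t\in\mathcal H$. Writing the kernel of $C(t)$ in Fourier variables, we get
\[
\|C(t)\|_{\rm HS}^2=(2\pi)^{1-d}\iint\big(1-\psi(\xi'+\eta')\big)\,|\hat\chi_t(\eta')|^2\,w(\xi')\,d\xi'd\eta'.
\]
Inequality \eqref{count} follows by integrating in $t$, because $\int|\hat\chi_t(\eta')|^2dt=\int|\hat\chi_\Omega(\eta)|^2d\eta_1$ and $\int|\hat\chi_\Omega|^2d\eta=|\Omega|$.
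\end{proof}

\subsection{Proof of the bounds in all dimensions}

\begin{proof}[Proof of Theorem \ref{main}]
We treat the two problems together. Set
\[
(c,\delta,\gamma)=\big(1,\tfrac1{64},0\big)\ \text{ for buckling},\qquad(c,\delta,\gamma)=\big(\tfrac12,\tfrac1{50},\tfrac3{10}\big)\ \text{ for the clamped plate}.
\]
In both cases
\begin{equation}\label{param}
\frac1{64\delta}+\frac{\gamma^2}{c}\leq1,\qquad(1-\gamma)^2\leq c.
\end{equation}
Let $z_0=1-\delta$, $f=|\xi|^2-z_0$ and $b=f+cf^2/z_0$. Then $b$ equals $(|\xi|^4-z_0|\xi|^2)/z_0$ in the first case and $(|\xi|^4-z_0^2)/(2z_0)$ in the second. Moreover $b\geq f+cf^2$. We claim that \eqref{symbol} holds with
\[
\psi=0,\qquad w=(1-|\xi'|^2)_+^{\frac12},\qquad\ell=\frac18+(1-|\xi'|^2)+\gamma f.
\]
The Cauchy--Schwarz inequality and \eqref{param} give
\begin{equation}\label{CS}
\left(\tfrac18+\gamma|f|\right)^2\leq\delta+cf^2.
\end{equation}

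Suppose first that $|\xi'|\leq1$. Then $\ell-w=(w^2-w+\frac18)+\gamma f$, and $|w^2-w+\frac18|\leq\frac18$ because $0\leq w\leq1$. By \eqref{CS},
\[
\xi_1^2+\ell^2-2w\ell=f-\delta+(\ell-w)^2\leq f+cf^2.
\]

Suppose now that $s:=|\xi'|^2-1>0$. Then $w=0$, $f=\xi_1^2+s+\delta$ and $\ell=\frac18+\gamma f-s$. If $\ell\geq0$, then $\ell^2\leq\delta+cf^2$ by \eqref{CS}. If $\ell<0$, then $|\ell|\leq s-\gamma f\leq(1-\gamma)f$, so that $\ell^2\leq cf^2$ by \eqref{param}. In either case $\xi_1^2+\ell^2\leq f+cf^2$, and the claim is proved.

Since $2\int w\,d\xi'=B_d$, Proposition \ref{criterion} gives $n(b)\leq W(1)$. We apply this to all dilates of $\Omega$ and recall \eqref{index}. It follows that, for every $z>0$,
\[
N(z)\leq W\big(\tfrac{64}{63}z\big),\qquad\#\{j:\Lambda_j<z^2\}\leq W\big(\tfrac{50}{49}z\big).
\]
The theorem follows by letting $z$ decrease to $\sigma_j$ and to $\Lambda_j^{1/2}$, respectively.
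\end{proof}

\begin{rem}
To prove \eqref{polya} with the same $w$ and $\psi$, one would have to take $\delta=0$. Then \eqref{symbol} would force $\ell=|\xi_1|$ on the unit sphere, which is impossible for a polynomial.
\end{rem}

\section{P\'olya's inequality in dimensions two and three}\label{sec:3}

Throughout this section $d\in\{2,3\}$. The quantities $N(z)$, $W(z)$ and $m(z)$ are unchanged when $(\Omega,z)$ is replaced by $(z^{1/2}\Omega,1)$. We may therefore take $z=1$ and
\[
b=|\xi|^4-|\xi|^2=f+f^2,\qquad f=|\xi|^2-1.
\]

\subsection{Choice of the symbols}

Let $u=1-|\xi'|^2$ and define
\begin{equation}\label{choice}
\ell=\frac7{30}+\frac56u,\qquad
w=\begin{cases}\dfrac{u+\ell^2}{2\ell},&u\geq-\frac1{25},\\[2mm]0,&u<-\frac1{25},\end{cases}\qquad
\psi=\begin{cases}\frac{21}{71},&|\xi'|\geq1.1,\\[1mm]0,&|\xi'|<1.1.\end{cases}
\end{equation}
For $u\geq-\frac1{25}$ we have $\ell\geq\frac15$, so $w\geq0$. The arithmetic-geometric mean inequality gives
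\begin{equation}\label{wlower}
w\geq(1-|\xi'|^2)_+^{\frac12}.
\end{equation}

\begin{lem}\label{symbols}
The functions \eqref{choice} satisfy \eqref{symbol}, and $2\int w\,d\xi'\leq K_dB_d$.
\end{lem}

\begin{proof}
If $u\geq-\frac1{25}$, then $\psi=0$ and the right-hand side of \eqref{symbol} equals $\xi_1^2-u=f\leq b$.

If $s:=-u>\frac1{25}$, then $w=0$ and $b\geq(1+2s)\xi_1^2+s+s^2$. It is therefore enough to check that
\[
\frac1{1-\psi}\leq1+2s,\qquad\frac{\ell^2}{1-\psi}\leq s+s^2.
\]
For $s<0.21$ we have $\psi=0$ and $0<\ell<\frac15$, so both inequalities hold. For $s\geq0.21$ we have $(1-\psi)^{-1}=1.42\leq1+2s$. Moreover $\ell^2\leq\max\{\frac1{25},\frac{25}{36}s^2\}$, whence $1.42\,\ell^2\leq\max\{s,s^2\}$. This proves \eqref{symbol}.

On the ball $|\xi'|^2\leq\frac{26}{25}$, outside which $w$ vanishes, we have
\[
w=\frac{17}{15}-\frac5{12}|\xi'|^2-\frac{21}{5(32-25|\xi'|^2)}.
\]
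Direct integration gives
\begin{align*}
\frac2{B_2}\int_{\mathbb R}w\,d\xi'&=\frac2\pi\left(\frac{89\sqrt{26}}{225}-\frac{21}{100\sqrt2}\log\frac{29+8\sqrt{13}}3\right)=1.0042\ldots,\\
\frac2{B_3}\int_{\mathbb R^2}w\,d\xi'&=\frac32\left(\frac{143}{150}-\frac{21}{125}\log\frac{16}3\right)=1.0081\ldots.\qedhere
\end{align*}
\end{proof}

\subsection{The boundary term}

Let $F(\tau)$ be the fraction of the unit ball of $\mathbb R^d$ that lies in a half-space $\{\xi\cdot e>1-\tau\}$, where $|e|=1$. If $\xi'\cdot\eta'/|\eta'|>1.1-|\eta'|$, then $|\xi'+\eta'|>1.1$. Hence \eqref{wlower} yields
\begin{equation}\label{gamma}
\Gamma(\eta')\geq\frac{21}{71}\cdot\frac{B_d}2\,F(|\eta'|-0.1).
\end{equation}
We bound the last factor from below by a combination of Gaussians.

\begin{lem}\label{gauss}
For all $\rho\geq0$,
\[
F(\rho-0.1)\geq\Theta(\rho):=\frac{3.95\,(1-e^{-\rho^2/2})-(1-e^{-2\rho^2})}{2.95}.
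\]
\end{lem}

\begin{proof}
On $(0,2)$ the derivative $F'(\tau)$ is proportional to $(\tau(2-\tau))^{(d-1)/2}$. Since $d\leq3$, the quotient $F'(\tau)/\tau$ is decreasing there, and hence so is $F(\tau)/\tau^2$. Moreover $F$ is concave on $[1,2]$, with $F(1)=\frac12$ and $F(2)=1$. It follows that
\begin{equation}\label{Flower}
F(\tau)\geq\frac{\tau^2}2\quad\text{for }0\leq\tau\leq1,\qquad F(\tau)\geq\min\left\{1,\frac\tau2\right\}\quad\text{for }\tau\geq1.
\end{equation}
Put $r=e^{-\rho^2/2}$. Using $r+r^2+r^3\geq3r^2$ we find
\[
\Theta=(1-r)\left(1-\frac{r+r^2+r^3}{2.95}\right)\leq(1-r)\left(1-\frac{3r^2}{2.95}\right)\leq(1-r)(1-r^2).
\]
We compare this with \eqref{Flower} in four ranges.

If $\rho\leq0.12$, then $3r^2\geq3(1-\rho^2)>2.95$, so $\Theta\leq0$.

If $0.12\leq\rho\leq0.88$, then $\rho^2\leq\rho-0.1$, so $\Theta\leq\rho^4/2\leq(\rho-0.1)^2/2$.

If $0.88\leq\rho\leq1.1$, we use that $(1-r)(1-r^2)$ increases with $\rho$. On $[0.88,1]$ it is at most $0.25<0.78^2/2$. On $[1,1.1]$ it is at most $0.32<0.9^2/2$.

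If $\rho\geq1.1$, we use $\Theta\leq1-r\leq1$. The function $1-e^{-\rho^2/2}$ is concave on $[1,\infty)$. Its tangent line at $\rho=1.5$ has slope $0.486\ldots<\frac12$ and takes the value $0.480\ldots<\frac12$ at $\rho=1.1$. Hence $1-r\leq(\rho-0.1)/2$.
\end{proof}

\subsection{Proof of the bounds in dimensions two and three}

\begin{proof}[Proof of Theorem \ref{low}]
For $h\in\mathbb R^d$ let
\[
G(h):=|\Omega\setminus(\Omega+h)|=\int_{\mathbb R^d}\big(1-\cos(\eta\cdot h)\big)|\hat\chi_\Omega(\eta)|^2d\eta.
\]
The first expression shows that $G(2h)\leq2G(h)$. Let $e$ be a unit vector, and choose coordinates in which $e=(1,0,\dots,0)$. The second expression then gives
\[
\int_{\mathbb R^d}\Theta(|\eta'|)\,|\hat\chi_\Omega|^2d\eta=\frac{3.95\,\mathbb E_eG(h)-\mathbb E_eG(2h)}{2.95}\geq\frac{39}{59}\,\mathbb E_eG(h).
\]
Combining this with Proposition \ref{criterion}, Lemmas \ref{symbols} and \ref{gauss}, and \eqref{gamma}, we obtain
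\[
N(1)\leq\left(K_d-\frac{21}{71}\cdot\frac{39}{59}\cdot\frac{\mathbb E_eG(h)}{|\Omega|}\right)W(1).
\]
Since $\frac{21}{71}\cdot\frac{39}{59}>0.195$ and $e$ is arbitrary, \eqref{twoterm} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
Let $z=1$, and let $\Omega^*$ be a ball of radius $R$ with $|\Omega^*|=|\Omega|$. Choose $e$ uniformly on the sphere, and then choose $h$ as a standard Gaussian vector in $e^\perp$. The law of $h$ has a density proportional to $|h|^{-1}e^{-|h|^2/2}$, which is radially decreasing. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, the mean of $|\Omega\cap(\Omega+h)|$ does not exceed that of $|\Omega^*\cap(\Omega^*+h)|$. Hence
\[
|\Omega|\,m(1)\geq\mathbb E\,|\Omega^*\setminus(\Omega^*+h)|.
\]
Since $d\leq3$,
\[
|\Omega^*\setminus(\Omega^*+h)|=B_{d-1}\int_{-|h|/2}^{|h|/2}(R^2-t^2)_+^{\frac{d-1}2}dt\geq B_{d-1}R^{d-1}\left(|h|-\frac{|h|^3}{12R^2}\right).
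\]
We have $\mathbb E|h|^3=d\,\mathbb E|h|$, with $\mathbb E|h|=\sqrt{2/\pi}$ for $d=2$ and $\mathbb E|h|=\sqrt{\pi/2}$ for $d=3$. Therefore
\[
m(1)\geq\frac{a_d}R\left(1-\frac d{12R^2}\right),\qquad a_2=\left(\frac2\pi\right)^{\frac32},\quad a_3=\frac34\sqrt{\frac\pi2}.
\]

The right-hand side is decreasing for $R\geq1$. It exceeds $0.0221$ at $R=22.9$ if $d=2$, and it exceeds $0.0421$ at $R=22$ if $d=3$. Theorem \ref{low} thus gives $N(1)\leq W(1)$ for all $R$ between $1$ and these values. For $R<1$ it gives $N(1)\leq K_dW(1)<1$, that is, $N(1)=0$.

Now $W(1)=R^2/4$ for $d=2$ and $W(1)=2R^3/(9\pi)$ for $d=3$. At the two radii above these numbers exceed $130$ and $750$. By scaling, $N(z)\leq W(z)$ whenever $W(z)\leq130$, respectively $W(z)\leq750$. If \eqref{polya} failed for an index $j$ in the stated range, then any $z$ slightly larger than $\sigma_j$ would satisfy $W(z)<j\leq N(z)$, a contradiction.
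\end{proof}

\section{The inequality $\Lambda_j>\lambda_j\sigma_j$}\label{sec:4}

The counterexample consists of one large ball and many equal small balls, joined by thin tubes.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $B$ be a ball with $\Lambda_1(B)=1$, and let $v$ be a first buckling eigenfunction of $B$. The inequality $\|\nabla v\|_2^2\leq\|v\|_2\|\Delta v\|_2$ is strict. Otherwise the extension of $v$ by zero would be a compactly supported eigenfunction of the Laplacian on $\mathbb R^d$. Hence
\[
\sigma_1(B)>\frac{\|\Delta v\|_2}{\|v\|_2}\geq1.
\]
Moreover $\lambda_2(B)=\sigma_1(B)$, since both are determined by the first positive zero of the Bessel function $J_{d/2}$, see \cite[Section 3]{BLPS}.

Fix $0<\alpha<1$ and $\beta<\sigma_1(B)$ with $\alpha\beta>1$. For an open set $U$ define
\[
n_\Lambda(U)=\#\{i:\Lambda_i(U)\leq1\},\quad n_\lambda(U)=\#\{i:\lambda_i(U)\leq\alpha\},\quad n_\sigma(U)=\#\{i:\sigma_i(U)\leq\beta\}.
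\]
Then $n_\Lambda(B)\geq1\geq n_\lambda(B)$ and $n_\sigma(B)=0$. By Weyl's law for the membrane and for the clamped plate, $n_\lambda(B')/n_\Lambda(B')\to\alpha^{d/2}$ as the radius of a ball $B'$ tends to infinity. We fix $B'$ with $n_\lambda(B')<n_\Lambda(B')$.

Let $\Omega_0$ be the union of $B'$ and of more than $n_\sigma(B')$ copies of $B$, all with disjoint closures. The three counting functions are additive over components. Therefore $j:=n_\Lambda(\Omega_0)$ is larger than both $n_\lambda(\Omega_0)$ and $n_\sigma(\Omega_0)$, which means that
\[
\Lambda_j(\Omega_0)\leq1,\qquad\lambda_j(\Omega_0)>\alpha,\qquad\sigma_j(\Omega_0)>\beta.
\]

Joining the balls by thin tubes, we obtain smooth connected open sets $\Omega_n\supset\Omega_0$, contained in a fixed ball, with $|\Omega_n\setminus\Omega_0|\to0$. By domain monotonicity, $\Lambda_j(\Omega_n)\leq1$ and $\sigma_j(\Omega_n)\leq\sigma_j(\Omega_0)$.

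Take the first $j$ buckling eigenfunctions of $\Omega_n$, with orthonormal gradients, and extend them by zero. Along a subsequence they converge weakly in $H^2(\mathbb R^d)$ and strongly in $H^1(\mathbb R^d)$. The limits have orthonormal gradients and vanish almost everywhere outside $\Omega_0$. Since $\Omega_0$ is smooth, they belong to $H^2_0(\Omega_0)$. Weak lower semicontinuity and the min-max principle give $\sigma_j(\Omega_0)\leq\liminf\sigma_j(\Omega_n)$ along this subsequence. The same argument applies to $\lambda_j$. Thus, for some $n$,
\[
\Lambda_j(\Omega_n)\leq1<\alpha\beta<\lambda_j(\Omega_n)\,\sigma_j(\Omega_n).\qedhere
\]
\end{proof}

\begin{rem}
The non-strict form of the conjectured inequality does hold for geometric means. Give $H^2_0(\Omega)$ and $H^1_0(\Omega)$ the norms $\|\Delta v\|_2$ and $\|\nabla v\|_2$. The embeddings $H^2_0\to H^1_0$ and $H^1_0\to L^2$ have singular values $\sigma_j^{-1/2}$ and $\lambda_j^{-1/2}$, and their composition has singular values $\Lambda_j^{-1/2}$. Horn's inequality \cite{Horn} states that $\prod_{j\leq k}s_j(XY)\leq\prod_{j\leq k}s_j(X)s_j(Y)$ for compact operators $X,Y$. Hence
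\[
\prod_{j=1}^k\Lambda_j\geq\prod_{j=1}^k\lambda_j\sigma_j\qquad\text{for all }k\geq1.
\]
\end{rem}

\end{document}
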